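\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Wick}[1]{{:}\,#1\,{:}}

\title{A short proof of non-Gaussianity for invariant measures\\ in the Da Prato--Debussche regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
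Chandra and Chevyrev proved that parabolic SPDEs in the Da Prato--Debussche regime, with a polynomial non-linearity of odd degree $p\geq 3$, have no Gaussian invariant measure. We give a short proof of their theorem. If such a measure existed, It\^o's formula would force the mean drift of a linear observable to respond linearly to a Cameron--Martin shift, and a drift of degree $p$ cannot do this. The proof needs no construction of the generator, no a priori estimate and no Wiener chaos expansion. It applies to every degree $p\geq 2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textbf{Background.}
Stochastic quantisation \cite{PW81} realises a Euclidean field theory as the equilibrium of a stochastic PDE. For a scalar theory on the torus $\T^d$ with polynomial interaction, the equation is
\begin{equation}\label{eq:SPDE}
(\partial_t+1-\Delta)u=\Wick{P(u)}+\xi\;,
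\end{equation}
where $\xi$ is Gaussian and white in time. The colons denote Wick ordering, which is needed once $\xi$ is so rough that $u$ is only a distribution. Da Prato and Debussche \cite{DPD03} solved \eqref{eq:SPDE} for white noise in dimension two by subtracting the solution of the linear equation. The range of noises for which this one subtraction suffices is called the Da Prato--Debussche (DPD) regime. It contains the $\Phi^4_\delta$ models with $\delta<\frac{14}5$.

A Gaussian equilibrium would describe a theory without interaction, so one wants to exclude it. One cannot in general do so by inspecting a density, since in part of the DPD regime the invariant measure is singular with respect to that of the linear equation (see \cite{HKN24} and \cite[App.~A]{CC25}). Chandra and Chevyrev \cite[Thm.~3.24]{CC25} showed that invariant measures of \eqref{eq:SPDE} in the DPD regime are non-Gaussian when $P$ has odd degree $p\geq3$, under an a priori bound on solutions and a moment condition.

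\medskip
\noindent\textbf{Our contribution.}
We give a short proof of this result, stated below as Theorem~\ref{thm:main}. Suppose that $\mu$ is invariant and Gaussian with covariance $C$. For a test function $\phi$, the real process $\scal{u_t,\phi}$ is the sum of a Brownian motion, with variance $q$ per unit time, and a drift $\int b(u_t)\mrd t$. It\^o's formula for $e^{\lambda\scal{u_t,\phi}}$ gives
\begin{equation}\label{eq:intro_shift}
\int b(w+\lambda C\phi)\,\mu(\mathrm{d}w)=-\frac{\lambda q}{2}\;,\qquad\lambda\in\R\;.
\end{equation}
The right-hand side is linear in $\lambda$. The left-hand side is a polynomial, and renormalisation does not affect its coefficient of $\lambda^p$. That coefficient must vanish, which means that
\begin{equation}\label{eq:top}
\int_{\T^d}(C\phi)^p\,\phi=0\qquad\text{for every test function }\phi\;.
\end{equation}
This in turn forces $C=0$, which \eqref{eq:intro_shift} forbids.

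Most of the work in \cite{CC25} goes into reaching \eqref{eq:top}. There, one builds a state space of distributions that admit Wick powers and shows that the process lives in it. One then computes the generator at each point of this space by a Taylor expansion, and controls the remainder by the a priori bound. Finally, one isolates the top Wiener chaos using Hermite orthogonality and the Wiener--It\^o isometry. We replace all of these steps by \eqref{eq:intro_shift} and one finite difference. The reason so little is needed is that we only ever consider the stationary process, for which the integrability required in It\^o's formula is a property of $\mu$ alone.

The statement also becomes more general. The a priori bound and the parity of $p$ disappear from the hypotheses, and the moment condition can be dropped as well (Remark~\ref{rem:moments}). No lemma of \cite{CC25} is used in the proof.

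\medskip
\noindent\textbf{Related works.}
The closest work is \cite{CC25}, and several ideas come from it: testing stationarity against functions of one linear observable, the identity \eqref{eq:top}, bounding $C$ through Young's inequality, and evaluating \eqref{eq:top} near an eigenfunction of $C$. Our versions of the last two steps need neither moments of the DPD remainder nor the existence of an eigenfunction, and for continuous fields we avoid both steps. The shift formula is due to Cameron and Martin \cite{CM44}. It is classical in Gaussian analysis that the left-hand side of \eqref{eq:intro_shift}, known as the $S$-transform, is a generating function for the chaos components of $b$. For the relation between stationarity and Dyson--Schwinger equations, see \cite{BHST87}.

For particular models, non-Gaussianity has been obtained from asymptotic expansions \cite{Dim74} and skeleton inequalities \cite{BFS83} at small coupling, from estimates on the fourth cumulant \cite{GH21,DFT26}, and from tail bounds \cite{HS22,OTTW26}. Several of these arguments reach models outside the DPD regime, such as $\Phi^4_3$, which ours does not. They rely on quantitative estimates for the model at hand.

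\medskip
\noindent\textbf{Article structure.}
Section~\ref{sec:classical} proves \eqref{eq:intro_shift} and applies it to equations with continuous solutions. Section~\ref{sec:DPD} treats the DPD regime. We recall the notion of solution in Section~\ref{sec:solution}, draw two consequences from it in Section~\ref{sec:drift}, and prove the main theorem in Section~\ref{sec:non_gauss}.

\subsection{Notation}

The torus $\T^d=\R^d/\mathbf{Z}^d$ has volume one, and integrals without a domain are over $\T^d$. Test functions are smooth and real. We write $\CD'$ for the distributions on $\T^d$, $\CC^\beta$ for the H\"older--Besov space of regularity $\beta$, and $\|\cdot\|_r$ for the norm of $L^r(\T^d)$. Throughout,
\[
P(x)=\sum_{k=0}^p a_kx^k\;,\qquad p\geq2\;,\qquad a_p\neq0\;.
\]

For a probability measure $\mu$ on $\CD'$, we write $\E_\mu$ for the expectation over $w\sim\mu$. We call $\mu$ \emph{Gaussian} if every $\scal{w,\phi}$ is a Gaussian variable, possibly constant. It need not be centred or translation invariant. We will use the elementary fact that
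\begin{equation}\label{eq:G}
\text{Gaussian variables that tend to $0$ in probability tend to $0$ in $L^2$.}
\end{equation}
In particular, $\scal{C\phi,\psi}=\Cov(\scal{w,\phi},\scal{w,\psi})$ defines a distribution $C\phi$. We call $C$ the covariance of $\mu$.

The noise $\xi$ is a centred, stationary Gaussian field on $\R\times\T^d$ with covariance $\delta\otimes\Cov_\xi$. Initial conditions are independent of $\xi$, and we use the filtration generated by the initial condition and the noise. Thus $B^\phi_t=\scal{\xi,\mathbf{1}_{[0,t]}\otimes\phi}$ is a Brownian motion with variance
\[
q(\phi)=\scal{\Cov_\xi*\phi,\phi}
\]
per unit time. We assume that $\xi\neq0$, so that $q(\phi)>0$ for some $\phi$. This is tacit in \cite{CC25}: if $\xi=0$ and $P(0)=0$, then the point mass at $0$ is invariant. (For $\xi=0$, the proofs below show that a Gaussian invariant measure is a point mass.)

\section{Non-Gaussianity in the classical case}\label{sec:classical}

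The following lemma serves for both classical and singular equations. We state it on the time interval $[\frac12,1]$ so that the behaviour of solutions at time $0$ plays no role.

\begin{lemma}[Shifted drift]\label{lem:shift}
Let $\mu$ be Gaussian with covariance $C$, and let $(u_t)_{t\in[1/2,1]}$ be a continuous adapted process in $\CD'$ with $u_t\sim\mu$ for all $t$. Let $\phi$ be a test function, and suppose that $X_t=\scal{u_t,\phi}$ satisfies
\begin{equation}\label{eq:Ito_process}
\mathrm{d}X_t=b(u_t)\mrd t+\mathrm{d}B^\phi_t
\end{equation}
for some $b\in L^2(\mu)$. Then, for every $\lambda\in\R$, the law of $w+\lambda C\phi$ under $\mu$ is equivalent to $\mu$, and
\begin{equation}\label{eq:shift}
\E_\mu\, b(w+\lambda C\phi)=-\frac{\lambda q(\phi)}2\;.
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
\mathrm{d}e^{\lambda X_t}=\lambda e^{\lambda X_t}\Big(b(u_t)+\frac{\lambda q(\phi)}2\Big)\mrd t+\lambda e^{\lambda X_t}\mrd B^\phi_t\;.
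\]
Both $e^{\lambda X_t}$ and $b(u_t)$ are square integrable, and their joint law does not depend on $t$. Hence the stochastic integral is a martingale, and taking expectations gives
\begin{equation}\label{eq:tilt}
\E_\mu\Big[e^{\lambda\scal{w,\phi}}\Big(b(w)+\frac{\lambda q(\phi)}2\Big)\Big]=0\;.
\end{equation}
(For $\lambda=0$, take expectations in \eqref{eq:Ito_process} instead.) By the Cameron--Martin formula, the probability measure proportional to $e^{\lambda\scal{w,\phi}}\mu(\mathrm{d}w)$ is the law of $w+\lambda C\phi$. Indeed, both measures have Laplace transform
\[
\psi\mapsto\exp\big(\E_\mu\scal{w,\psi}+\lambda\scal{C\phi,\psi}+\tfrac12\scal{C\psi,\psi}\big)\;.
\]
This proves the equivalence and turns \eqref{eq:tilt} into \eqref{eq:shift}.
\end{proof}

If \eqref{eq:shift} holds for every $\phi$, then $C\neq0$. Otherwise the left-hand side would not depend on $\lambda$, and $q$ would vanish identically. To rule out a Gaussian invariant measure, it therefore suffices to prove that $C=0$.

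For continuous fields this takes a few lines. The next result, which is not needed in Section~\ref{sec:DPD}, covers the one-dimensional equations of \cite[Thm.~2.7]{CC25}.

\begin{theorem}\label{thm:classical}
Let $u$ be an adapted solution of $(\partial_t-\Delta)u=P(u)+\xi$ that is continuous on $[0,1]\times\T^d$ and satisfies $u_t\sim\mu$ for all $t$. Then $\mu$ is not Gaussian.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is Gaussian. By \eqref{eq:G}, its mean and its covariance kernel $C(x,y)$ are continuous, so each moment of $w(x)$ is bounded uniformly in $x$. Lemma~\ref{lem:shift} thus applies with $b(w)=\scal{w,\Delta\phi}+\int P(w)\phi$. The left-hand side of \eqref{eq:shift} is a polynomial in $\lambda$, in which $\lambda^p$ has coefficient $a_p\int(C\phi)^p\phi$. Since $p\geq2$, we obtain \eqref{eq:top}.

Now let $\phi\geq0$ approximate the Dirac mass at $x$. Then $C\phi\to C(x,\cdot)$ uniformly, and \eqref{eq:top} gives $C(x,x)^p=0$. As $x$ is arbitrary, $C=0$, a contradiction.
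\end{proof}

\section{The Da Prato--Debussche regime}\label{sec:DPD}

\subsection{Da Prato--Debussche solutions}\label{sec:solution}

Fix $\alpha<0$ and $\gamma>-\alpha(p-1)$. Let $w^\eps$ denote the convolution of $w\in\CD'$ with a fixed mollifier at scale $\eps$, where $\eps\downarrow0$ along a fixed sequence. Let $H^\eps_k$ be the $k$-th Hermite polynomial with variance $\sigma_\eps^2$. The values of the deterministic constants $\sigma_\eps^2$ will not matter. We only use that $H^\eps_k$ is monic of degree $k$ and that
\begin{equation}\label{eq:binomial}
H^\eps_k(x+y)=\sum_{j=0}^k\binom kj x^jH^\eps_{k-j}(y)\;.
\end{equation}
Set $P_\eps=\sum_{k=0}^pa_kH^\eps_k$, and write $\Wick{P(w)}=\lim_{\eps\downarrow0}P_\eps(w^\eps)$ whenever the limit exists in $\CD'$.

\begin{definition}\label{def:solution}
A \emph{stationary solution of \eqref{eq:SPDE} with law $\mu$} is an adapted process $u=\Psi+v$ on $[0,1]$, with $u_t\sim\mu$ for all $t$, for which the following hold almost surely.
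\begin{enumerate}
\item[(i)] $\Psi$ solves $(\partial_t+1-\Delta)\Psi=\xi$ with a deterministic initial condition $\Psi_0\in\CC^\alpha$. For $1\leq k\leq p$, $H_k^\eps(\Psi^\eps)$ converges in $\CC([0,1],\CC^{\alpha k})$ to a limit $\Psi^{:k:}$.
\item[(ii)] $v\in\CC((0,1],\CC^\gamma)$ and, with $\Psi^{:0:}=1$,
\begin{equation}\label{eq:remainder}
(\partial_t+1-\Delta)v=\sum_{k=0}^pa_k\sum_{j=0}^k\binom kj v^j\,\Psi^{:k-j:}\;.
\end{equation}
\end{enumerate}
\end{definition}

The products in \eqref{eq:remainder} make sense because $\CC^\gamma$ is an algebra and multiplication $\CC^\gamma\times\CC^\beta\to\CC^\beta$ is continuous for $-\gamma<\beta<0$ \cite[Sec.~2.8]{BCD11}. Note that $\Psi^{:p:}$ is only multiplied by a constant.

The Markov process of \cite[Def.~3.15]{CC25} is defined by (i) and (ii), with $v_0=u_0-\Psi_0$. It is adapted, since $v$ is obtained by Picard iteration from $u_0$ and the $\Psi^{:k:}$. Started from an invariant measure $\mu$, it is therefore a stationary solution with law $\mu$.

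\begin{assumption}\label{ass:cov}
$K=(1-\Delta)^{-1}\Cov_\xi$ belongs to $L^p(\T^d)$.
\end{assumption}

This follows from \cite[Assumption~3.9]{CC25}, which requires $|K(x)|\lesssim|x|^\rho$ for some $\rho>-d/p$.

\subsection{The drift and the covariance}\label{sec:drift}

From now on, $u$ is a stationary solution with law $\mu$. For a test function $\phi$ and $w\in\CD'$, put
\[
b_\eps(w)=\scal{w,(\Delta-1)\phi}+\int P_\eps(w^\eps)\,\phi\;,\qquad b(w)=\lim_{\eps\downarrow0}b_\eps(w)\;,
\]
with $b(w)=0$ if the limit does not exist. The first lemma just unpacks Definition~\ref{def:solution}.

\begin{lemma}\label{lem:drift}
For $\mu$-almost every $w$, $\Wick{P(w)}$ exists, so that $b_\eps(w)\to b(w)$. Moreover, $X_t=\scal{u_t,\phi}$ satisfies \eqref{eq:Ito_process} on $[\frac12,1]$.
\end{lemma}

\begin{proof}
Choose $\gamma'\in(-\alpha(p-1),\gamma)$. For $t>0$, we have $v_t^\eps\to v_t$ in $\CC^{\gamma'}$. By \eqref{eq:binomial} and continuity of multiplication, $P_\eps(u_t^\eps)=P_\eps(v_t^\eps+\Psi_t^\eps)$ then converges to the right-hand side of \eqref{eq:remainder}, almost surely for all $t\in(0,1]$. Taking $t=1$ proves the first claim. Adding the equations for $\Psi$ and $v$ and testing against $\phi$ proves the second.
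\end{proof}

The second lemma stands in for the continuity of the covariance kernel in Theorem~\ref{thm:classical}.

\begin{lemma}\label{lem:cov}
Suppose that Assumption~\ref{ass:cov} holds and that $\mu$ is Gaussian with covariance $C$. Then $\|C\phi\|_{2p}\lesssim\|\phi\|_2$ uniformly over test functions $\phi$.
\end{lemma}

\begin{proof}
Write $u_1=Z+g$, where $Z=\int_0^1e^{(1-s)(\Delta-1)}\xi_s\mrd s$ and where $g=e^{\Delta-1}\Psi_0+v_1$ is almost surely a bounded function. Let $r\in(1,2)$ be the exponent conjugate to $2p$. Since $\frac1p+\frac2r=2$, Young's inequality gives
\[
\E\scal{Z,\phi}^2\leq\int_0^\infty q\big(e^{s(\Delta-1)}\phi\big)\mrd s=\tfrac12\scal{K*\phi,\phi}\leq\tfrac12\|K\|_p\|\phi\|_r^2\;.
\]
Also, $|\scal{g,\phi}|\leq\|g\|_\infty\|\phi\|_r$. So if $\|\phi_n\|_r\to0$, then $\scal{u_1,\phi_n}\to0$ in probability, and hence in $L^2$ by \eqref{eq:G}. By linearity, $\E_\mu\scal{w,\phi}^2\lesssim\|\phi\|_r^2$. The Cauchy--Schwarz inequality now yields
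\[
|\scal{C\phi,\psi}|\lesssim\|\phi\|_r\|\psi\|_r\leq\|\phi\|_2\|\psi\|_r\;,
\]
and the claim follows because $L^{2p}$ is the dual of $L^r$.
\end{proof}

\subsection{Non-Gaussianity of the invariant measure}\label{sec:non_gauss}

\begin{assumption}\label{ass:moments}
$\E_\mu\scal{\Wick{P(w)},\phi}^2<\infty$ for every test function $\phi$.
\end{assumption}

The moment condition \cite[Assumption~3.21]{CC25} asks that $\sup_{t\in[0,1]}\|\Psi_t^{:k:}\|_{\CC^{\alpha k}}$ have finite moments for $k\leq p$ when the linear equation is started from $\mu$. Evaluating at $t=0$ gives Assumption~\ref{ass:moments}. The following theorem therefore contains \cite[Thm.~3.24]{CC25}.

\begin{theorem}\label{thm:main}
Let $p\geq2$, and let $\mu$ be the law of a stationary solution of \eqref{eq:SPDE}. If Assumptions~\ref{ass:cov} and~\ref{ass:moments} hold, then $\mu$ is not Gaussian.
\end{theorem}

\begin{proof}
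Suppose that $\mu$ is Gaussian with covariance $C$. By Lemma~\ref{lem:drift} and Assumption~\ref{ass:moments}, Lemma~\ref{lem:shift} applies to every test function. As noted after that lemma, it suffices to show that $C=0$.

We first prove \eqref{eq:top}. Fix $\phi$ and let $h=C\phi$, which lies in $L^{2p}$ by Lemma~\ref{lem:cov}. For every $w\in\CD'$, the function $\lambda\mapsto b_\eps(w+\lambda h)$ is a polynomial of degree at most $p$, in which $\lambda^p$ has coefficient $a_p\int(h^\eps)^p\phi$. Its $p$-th finite difference is therefore
\[
\sum_{j=0}^p(-1)^{p-j}\binom pj\,b_\eps(w+jh)=p!\,a_p\int(h^\eps)^p\phi\;.
\]
Let $\eps\downarrow0$. Since the law of $w+jh$ is equivalent to $\mu$, we have $b_\eps(w+jh)\to b(w+jh)$ for $\mu$-almost every $w$. On the right-hand side, $h^\eps\to h$ in $L^p$. Taking the expectation of the limiting identity and using \eqref{eq:shift}, we get
\[
p!\,a_p\int h^p\phi=-\frac{q(\phi)}2\sum_{j=0}^p(-1)^{p-j}\binom pj\,j=0\;,
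\]
because the $p$-th difference of a linear function vanishes for $p\geq2$. This is \eqref{eq:top}.

If $p$ is even, \eqref{eq:top} gives $C\phi=0$ for every strictly positive $\phi$. Every test function is a difference of two such functions, so $C=0$.

Let $p$ be odd. By Lemma~\ref{lem:cov}, $C$ extends to a bounded, symmetric, non-negative operator on $L^2$. Let $\kappa$ be its norm. Choose test functions $\phi_n$ with $\|\phi_n\|_2=1$ and $\scal{C\phi_n,\phi_n}\to\kappa$, and put $h_n=C\phi_n$. Then
\[
\|h_n-\kappa\phi_n\|_2^2\leq2\kappa^2-2\kappa\scal{C\phi_n,\phi_n}\to0\;,
\]
so $\|h_n\|_2\to\kappa$, while $\|h_n\|_{2p}$ stays bounded by Lemma~\ref{lem:cov}. Using that $p+1$ is even, and then \eqref{eq:top}, we find
\[
\|h_n\|_2^{p+1}\leq\int h_n^{p+1}=\int h_n^p\,(h_n-\kappa\phi_n)\leq\|h_n\|_{2p}^p\,\|h_n-\kappa\phi_n\|_2\to0\;.
\]
Hence $\kappa=0$, that is, $C=0$.
\end{proof}

\begin{remark}\label{rem:moments}
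Assumption~\ref{ass:moments} can be deleted from Theorem~\ref{thm:main} at the cost of quoting one classical fact \cite[Thm.~6.12]{Jan97}: on the $L^2$-closure of the polynomials of degree at most $p$ in a jointly Gaussian family, convergence in probability implies convergence in $L^2$. If $\mu$ is Gaussian, then each $b_\eps$ lies in this closure, as one sees from Riemann sums. Since $b_\eps\to b$ almost surely by Lemma~\ref{lem:drift}, it follows that $b\in L^2(\mu)$. This is the only consequence of Assumption~\ref{ass:moments} that the proof uses.
\end{remark}

\end{document}
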